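\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Symplectic surgeries and logarithmic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gay and Stipsicz that a negative
definite configuration of symplectic surfaces can be traded for a Milnor
fiber of the corresponding singularity. We arrange that the symplectic form
tames the complex structure of the resolution, and then cut it off by an
explicit formula. No toric models, symplectic neighborhood theorems for
configurations, or open books are needed. The argument applies to every
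negative definite graph, so it also gives the extension due to Park and
Stipsicz.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Many interesting $4$--manifolds arise by removing a piece $X_1$ from a known
manifold $X$ and inserting another piece $Z_1$ with the same boundary:
\[
Z=Z_1\cup_\varphi (X-\interior X_1),\qquad
\varphi\colon\partial Z_1\to\partial X_1 .
\]
It is much easier to study $Z$ if it inherits a symplectic structure from
$X$. Symington \cite{Sym} showed that this happens for the rational blowdown
of Fintushel and Stern \cite{FS} along symplectic spheres. There $X_1$ is the
resolution of a surface singularity and $Z_1$ is one of its Milnor fibers. Our
subject is the same operation for an arbitrary normal surface singularity.

Let $C=C_1\cup\dots\cup C_n$ be a connected union of closed embedded
symplectic surfaces in a symplectic $4$--manifold $(X,\omega)$, meeting
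$\omega$--orthogonally. Its plumbing graph $\Gamma$ has a vertex $v$ for each
surface, labelled by the genus $g_v$ and the self--intersection $s_v$, and an
edge for each intersection point. We call $\Gamma$ negative definite if the
matrix $Q=(C_i\cdot C_j)$ is. We prove the following.

\begin{thm}\label{t:main}
Assume that $\Gamma$ is negative definite, and let $X_1$ be a closed tubular
neighborhood of $C$. Let $(S,0)$ be a normal surface singularity with
resolution graph $\Gamma$, and let $Z_1$ be the Milnor fiber of a smoothing of
$(S,0)$, or any other strong symplectic filling of its contact link. Then
\[
Z=Z_1\cup_\varphi (X-\interior X_1)
\]
carries a symplectic form equal to $\omega$ on $X-\interior X_1$. For
$\varphi$ one may take the boundary map of any plumbing identification of the
resolution with $X_1$ (see Section~\ref{s:back}).
\end{thm}

This is the main result of Gay and Stipsicz \cite[Theorem~1.1]{GS}, who assume
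in addition that either $\Gamma$ is a tree of spheres with $-s_v\ge d_v$ for
all $v$, or $-s_v>d_v+2g_v$ for all $v$. (Here $d_v$ is the valency.) Park and
Stipsicz \cite{PS} removed these assumptions. Both proofs build an
$\omega$--convex neighborhood of $C$ from toric pieces, construct an open book
on its boundary, and recognize the contact structure by means of Giroux's
theorem and the results of Caubel, N\'emethi and Popescu-Pampu \cite{CNP} on
Milnor open books. Li and Mak \cite{LM} recognize it in another way, using
McLean's existence and uniqueness theory for contact boundaries of symplectic
divisors \cite{McL}.

In the proof below there is no contact structure to recognize. We change the
symplectic form until it \emph{is} that of the singularity. Embed $(S,0)$ in
$\C^m$, let $N$ be the part of the resolution lying over a small closed ball,
and let $E\subset N$ be the exceptional curve. Thus $N-E$ is a punctured
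neighborhood of $0$ in $S$.

\begin{thm}\label{t:contract}
Let $C\subset X_1$ and $(S,0)$ be as in Theorem~\ref{t:main}, and let
$F\colon N\to X_1$ be a plumbing identification. Then $N-E$ carries a
symplectic form which equals $F^*\omega$ near $\partial N$, and which near $E$
is a positive constant multiple of the Euclidean form induced from $\C^m$.
\end{thm}

Theorem~\ref{t:main} follows at once by gluing in $Z_1$. The strategy for
Theorem~\ref{t:contract} is as follows. After stretching the normal directions
of $E$, the form $\omega$ tames the complex structure near $E$. Negative
definiteness lets us write $\omega=dd^c\psi+d\beta$, where $\psi$ is
plurisubharmonic near $E$ and tends to $-\infty$ there, while $\beta$ is smooth
across $E$. For a cutoff function $f=f(\psi)$ with small derivative, completing
a square shows that
\[
d\bigl(f\,d^c\psi+f^2\beta\bigr)
\]
is nonnegative on complex lines. This form interpolates between $\omega$ and
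$0$, and it remains to add a small multiple of the Euclidean form.

\begin{rem}
Several ingredients are borrowed. The vector $\mathbf z$ of
Lemma~\ref{l:linalg} is the one used in \cite{GS}, and the lemma is classical.
Proposition~\ref{p:potential} is a version of a positivity statement going
back to Grauert \cite{Gra}, and we prove it by standard devices of potential
theory. Functions with logarithmic poles are central to \cite{McL}. Keeping
forms nondegenerate by making them tame a fixed $J$ is familiar from the work
of McDuff and Polterovich on blowing up and down \cite{MP} and from Gompf's
version of Thurston's construction \cite{Gom}. Symplectic spaces whose singular
points have a holomorphic model from the outset are treated in \cite{MW,Cat}.
What we add is the use of taming in place of a symplectic normal form for $C$,
together with the cutoff above.
\end{rem}

Section~\ref{s:back} fixes notation and lists the standard facts that we quote.
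Section~\ref{s:forms} constructs two taming forms near $E$, and
Section~\ref{s:cut} combines them to prove Theorem~\ref{t:contract}.
Theorem~\ref{t:main} is deduced in Section~\ref{s:proof}, where we also recover
the convex neighborhoods of \cite{GS} as a by-product.

\section{Background on resolutions and links}\label{s:back}

On a complex manifold with complex structure $J$ we put $d^cu=-du\circ J$, so
that $dd^c=2i\partial\bar\partial$. A $2$--form $\alpha$ \emph{tames} $J$ at a
point if $\alpha(v,Jv)>0$ for every nonzero tangent vector $v$ there. This is
an open condition, and it implies that $\alpha$ is nondegenerate.

Let $\pi\colon\tilde S\to S\subset\C^m$ be a good resolution with graph
$\Gamma$. Thus $E=\pi^{-1}(0)$ is a union of smooth curves $E_1,\dots,E_n$ with
normal crossings, $E_i\cdot E_j=Q_{ij}$, and $\pi$ is biholomorphic over
$S-\{0\}$. We call the crossing points \emph{nodes} and write $E^\circ$ for
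their complement in $E$. Put
\[
\rho=|\pi|^2,\qquad N_r=\{\rho\le r\},\qquad L_r=\partial N_r .
\]
Fix a small $\epsilon>0$, and let $N=N_\epsilon$ and $L=L_\epsilon$. The
following three facts are also part of the background of \cite{GS,PS}.

\smallskip
\noindent(A) \emph{Plumbing} \cite{Mum,Dur}. The function $\rho$ has no
critical point in $N-E$, and $N$ is the plumbing of disk bundles prescribed by
$\Gamma$, with zero sections $E_i$. In particular, the classes $[E_i]$ span
$H_2(N;\R)$. A closed tubular neighborhood $X_1$ of $C$ is a copy of the same
plumbing. Hence there is a diffeomorphism $F\colon N\to X_1$ with $F(E_i)=C_i$
which takes the complex orientations of $N$ and $E_i$ to the symplectic
orientations of $X_1$ and $C_i$. We call any such $F$ a \emph{plumbing
identification}.

\smallskip
\noindent(B) \emph{The contact link} (see \cite{CNP}). The form $dd^c\rho$ is
four times the Euclidean form, and it tames $J$ on $N-E$. For
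$0<r\le\epsilon$, its primitive $d^c\rho$ defines a positive cooriented contact
structure $\xi_r$ on $L_r$. The contact link is $(L,\xi)$ with
$\xi=\xi_\epsilon$. A \emph{strong filling} of it is a compact symplectic
manifold with oriented boundary $L$, whose form has a primitive near $L$ that
defines $\xi$. A Milnor fiber with its Euclidean form is an example. (Embed $S$
through the total space of the smoothing, and apply Gray's stability theorem to
the boundaries of the fibers.)

\smallskip
\noindent(C) \emph{Gluing} \cite{Etn}. Let $(W,\omega_W)$ be a symplectic
$4$--manifold with oriented boundary $-L$, such that near the boundary
$\omega_W$ has a primitive that defines $\xi$. If $Z_1$ is a strong filling of
$(L,\xi)$, then $Z_1\cup_L W$ has a symplectic form equal to $\omega_W$ on $W$.
(One scales down the form on $Z_1$ and adds to $Z_1$ a collar taken from the
symplectization.)

\section{Construction of two taming forms}\label{s:forms}

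Both constructions of this section end with the same observation.

\begin{lem}\label{l:compact}
Let $K\subset N$ be compact, and let $\alpha,\nu$ be continuous $2$--forms on
$TN|_K$. Assume that $\nu(v,Jv)\ge0$ for all $v$, and that $\alpha(v,Jv)>0$
whenever $v\neq0$ and $\nu(v,Jv)=0$. Then $\alpha+t\nu$ tames $J$ at all points
of $K$ for all large $t$.
\end{lem}

\begin{proof}
The sets of unit vectors with $(\alpha+t\nu)(v,Jv)>0$ are open, increase with
$t$, and cover the compact unit sphere bundle over $K$.
\end{proof}

The first taming form is the given one.

\begin{prop}\label{p:tame}
A plumbing identification $F$ can be modified, without changing it on $E$ or
near $\partial N$, so that $F^*\omega$ tames $J$ near $E$.
\end{prop}

\begin{proof}
Write $\omega$ for $F^*\omega$. At a node, the tangent space is the
$\omega$--orthogonal sum of two complex lines on which $\omega$ is positive. So
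$\omega$ tames $J$ at the nodes, and there is a compact set $K\subset E^\circ$
such that $\omega$ tames $J$ at all points of $E-K$.

Over $E^\circ$ write $TN=TE^\circ\oplus P$, where $P$ is the
$\omega$--orthogonal complement of $TE^\circ$, and let $\nu$ be the pullback of
$\omega|_P$ by the projection to $P$. Then $\nu$ descends to an area form on
the complex line bundle $TN/TE^\circ$. This area form is positive, because
$\omega$ and $J$ give the same orientations to $TN$ and to $TE^\circ$. Hence
$\nu(v,Jv)\ge0$, with equality only for $v\in TE^\circ$.

Choose a smooth $\chi\colon E^\circ\to[0,1]$ with compact support and with
$\chi=1$ on $K$. Identify a tubular neighborhood of $E^\circ$ with a
neighborhood of the zero section of $P$ by an exponential map. Multiply the
fiberwise radial vector field by $\chi$, and cut it off away from the zero
section. The flow $\Phi_t$ of this vector field is the identity on $E$, near
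the nodes and near $\partial N$. Along $E^\circ$ its derivative is the identity
on $TE^\circ$ and multiplication by $e^{t\chi}$ on $P$, so that there
\[
\Phi_t^*\omega=\omega+(e^{2t\chi}-1)\,\nu .
\]
Thus $\Phi_t^*\omega$ tames $J$ at the points of $E-K$ for all $t\ge0$, and at
the points of $K$ for large $t$ by Lemma~\ref{l:compact}. Replace $F$ by
$F\circ\Phi_t$.
\end{proof}

The second form will have the same areas, and a potential on $N-E$. Negative
definiteness enters through the next lemma.

\begin{lem}\label{l:linalg}
If all entries of $\mathbf a\in\R^n$ are positive, then so are all entries of
the solution $\mathbf z$ of $-2\pi Q\mathbf z=\mathbf a$.
\end{lem}

\begin{proof}
Write $\mathbf z=\mathbf z^+-\mathbf z^-$, where $\mathbf z^\pm$ have
nonnegative entries and disjoint supports. As $Q_{ij}\geq0$ for $i\ne j$,
\[
\mathbf z^-\cdot Q\mathbf z^-
=\mathbf z^-\cdot Q\mathbf z^++\tfrac1{2\pi}\,\mathbf z^-\cdot\mathbf a\ge0 ,
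\]
so $\mathbf z^-=0$. If $z_i=0$, then $(Q\mathbf z)_i\ge0$, contrary to $a_i>0$.
\end{proof}

\begin{prop}\label{p:potential}
Given $a_1,\dots,a_n>0$, there is a smooth function $\psi$ on $N-E$, tending to
$-\infty$ at $E$, such that $dd^c\psi$ extends to a smooth closed form $\theta$
on $N$ which tames $J$ near $E$ and satisfies $\int_{E_i}\theta=a_i$ for all
$i$.
\end{prop}

\begin{proof}
Let $\sigma_i$ be the section of the line bundle $\mathcal O(E_i)$ that defines
$E_i$, and choose any Hermitian metrics on these bundles. With $\mathbf z$ as
in Lemma~\ref{l:linalg}, the function
\[
\psi_0=\sum_i z_i\log|\sigma_i|
\]
tends to $-\infty$ at $E$. Off $E_i$, the form $dd^c\log|\sigma_i|$ is $-2\pi$
times the Chern form of $\mathcal O(E_i)$. So $dd^c\psi_0$ extends to a smooth
closed $(1,1)$--form $\theta_0$, with
$\int_{E_i}\theta_0=-2\pi(Q\mathbf z)_i=a_i$. These properties survive the
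addition to $\psi_0$ of any smooth function on $N$. We use this freedom to gain
positivity along the curves, then at the nodes, and then in the normal
directions.

\emph{Along the curves.} On a closed connected Riemann surface, every $2$--form
of integral zero is $dd^c$ of a function. Since $a_i>0$, there is a function
$u_i$ on $E_i$ for which $\theta_0|_{E_i}+dd^cu_i$ is a positive area form.

We may assume that all $u_i$ vanish at the nodes. Indeed, let $x$ be a
holomorphic coordinate on a disk in $E_i$ centered at a node and containing no
other node. Let $\chi$ be supported in the disk and equal to $1$ on a smaller
disk $D$ about the node, and put $w_\tau=\chi\log(|x|^2+\tau)$ for
$0<\tau\le1$. The form $dd^cw_\tau$ is positive on $D$, and outside $D$ it is
bounded independently of $\tau$. Hence there is $\gamma>0$ such that adding
$\gamma w_\tau$ to $u_i$ preserves positivity for every $\tau$. This lowers the
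value at the node by $\gamma|\log\tau|$, which can be any nonnegative number.
Working at one node of one curve at a time, we make all the values at nodes
equal, and then we subtract the common value from every $u_i$.

\emph{At the nodes.} Near a node choose holomorphic coordinates with
$E_i=\{y=0\}$ and $E_j=\{x=0\}$. For each $b\in\C$ the function
\[
u=u_i(x)+u_j(y)+\operatorname{Re}(b\,x\bar y)
\]
extends both $u_i$ and $u_j$. The Hermitian matrix of $\theta_0+dd^cu$ at the
node has positive diagonal entries, and we choose $b$ to make the other two
entries zero. Away from the nodes extend the $u_i$ arbitrarily. A partition of
unity then gives a smooth function $u$ on $N$ which restricts to $u_i$ on $E_i$
and is given by the above formula near each node. The form $\theta_0+dd^cu$ is
positive on each $E_i$ and tames $J$ at the nodes.

\emph{In the normal directions.} Let $q=\prod_i|\sigma_i|^2$. Near a point of
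$E$ we have $q=h|g|^2$, where $h>0$ and $g$ is a local equation of $E$, of the
form $x$ or $xy$. At points of $E$, therefore,
\[
dd^cq\,(v,Jv)=4h\,|dg(v)|^2\ge0 ,
\]
with equality only if $v$ is tangent to $E^\circ$ or based at a node. By
Lemma~\ref{l:compact} with $K=E$, the function $\psi=\psi_0+u+tq$ has the
required properties for large $t$.
\end{proof}

\section{Cutting off the symplectic form}\label{s:cut}

\begin{proof}[Proof of Theorem~\ref{t:contract}]
Modify $F$ as in Proposition~\ref{p:tame}, and write $\omega$ for $F^*\omega$.
Take $\psi$ and $\theta$ from Proposition~\ref{p:potential}, with
$a_i=\int_{E_i}\omega$. Since the classes $[E_i]$ span $H_2(N;\R)$, there is a
smooth $1$--form $\beta$ on all of $N$ with
\[
\omega=\theta+d\beta .
\]
Set $\psi=-\infty$ on $E$. After adding a constant to $\psi$, the compact
neighborhood $U=\{\psi\le1\}$ of $E$ lies in the interior of $N$, and both
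$\omega$ and $\theta$ tame $J$ on $U$. By compactness there is $c>0$ such that
\begin{equation}\label{e:c}
\omega(v,Jv)\ge c\,\bigl(\beta(v)^2+\beta(Jv)^2\bigr)
\qquad\text{for all } v\in TN|_U .
\end{equation}
For a large $T$, choose a smooth $f\colon\R\to[0,1]$ with $f=0$ on
$(-\infty,-T]$, with $f=1$ on $[0,\infty)$, and with $0\le f'\le c$. Writing
$f$ and $f'$ for $f(\psi)$ and $f'(\psi)$, define on $N-E$
\begin{align*}
\eta&=d\bigl(f\,d^c\psi+f^2\beta\bigr)\\
&=f(1-f)\,\theta+f^2\omega+f'\,d\psi\wedge(d^c\psi+2f\beta).
\end{align*}
Then $\eta=0$ where $\psi\le-T$, and $\eta=\omega$ where $\psi\ge0$. For a
tangent vector $v$ at a point of $U-E$, put $A=d\psi(v)$ and $B=d\psi(Jv)$.
Completing the square,
\begin{align*}
\bigl(d\psi\wedge(d^c\psi+2f\beta)\bigr)(v,Jv)
&=A^2+B^2+2f\bigl(A\,\beta(Jv)-B\,\beta(v)\bigr)\\
&\ge-f^2\bigl(\beta(v)^2+\beta(Jv)^2\bigr).
\end{align*}
Since $f(1-f)\,\theta(v,Jv)\geq 0$, it follows from \eqref{e:c} that on $U-E$
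\begin{equation}\label{e:pos}
\eta(v,Jv)\ge f^2\,(c-f')\bigl(\beta(v)^2+\beta(Jv)^2\bigr)\ge0 .
\end{equation}

Let $\kappa$ be a smooth function on $N$ which is supported in $U$ and equals
$1$ on $\{\psi\le0\}$. For $\delta>0$ consider the closed form
\[
\omega'=\eta+\delta\,dd^c(\kappa\rho)
\]
on $N-E$. Where $\psi<0$ it equals $\eta+\delta\,dd^c\rho$, which tames $J$ by
\eqref{e:pos} and (B). On the compact set $\{0\le\psi\le1\}$ it equals
$\omega+\delta\,dd^c(\kappa\rho)$, which tames $J$ if $\delta$ is small.
Outside $U$ it equals $\omega$. Hence $\omega'$ is symplectic for small
$\delta$. Finally, $\omega'=\delta\,dd^c\rho$ where $\psi<-T$.
\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $F$ be a plumbing identification and $\varphi=F|_L$. Take $\omega'$ from
Theorem~\ref{t:contract}, and choose $r<\epsilon$ so small that
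$\omega'=\delta\,dd^c\rho$ near $L_r$. The forms $\omega'$ and $\omega$ fit
together to a symplectic form on
\[
W=(N-\interior N_r)\cup_\varphi(X-\interior X_1).
\]
Near $\partial W=-L_r$ this form has the primitive $\delta\,d^c\rho$, which
defines $\xi_r$. By (A), the region $N-\interior N_r$ is a collar
$L\times[r,\epsilon]$ of $L$ whose slices are the $L_s$. By Gray's theorem we
can choose this product structure so that every $\xi_s$ corresponds to $\xi$.
Now (C) gives a symplectic form on
\[
Z_1\cup W=Z_1\cup\bigl(L\times[r,\epsilon]\bigr)\cup_\varphi(X-\interior X_1)
\]
which equals $\omega$ on the last piece. Absorbing the collar into $Z_1$
identifies this manifold with $Z$, by a diffeomorphism which is the identity on
$X-\interior X_1$.
\end{proof}

Convex neighborhoods played no role above. For comparison with the earlier
proofs, we show that they too come out of the decomposition
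$\omega=dd^c\psi+d\beta$. Their existence is \cite[Theorem~1.2]{GS}, and their
contact boundary was determined in general in \cite{PS}. The argument is in the
spirit of \cite{McL}, with taming supplying the estimate.

\begin{prop}
With the notation of Section~\ref{s:cut}, for all sufficiently negative $t$ the
neighborhood $\{\psi\le t\}$ of $E$ is $\omega$--convex. Its contact boundary
is carried to $(L,\xi)$ by an isotopy of embeddings in $N-E$.
\end{prop}

\begin{proof}
Say that a function has \emph{logarithmic poles} if, in local coordinates with
$E=\{x=0\}$ or $E=\{xy=0\}$, it differs by a smooth function from $k\log|x|$ or
$k\log|x|+l\log|y|$ respectively, with $k,l>0$. The norm of its differential
then tends to infinity at $E$. By construction $\psi$ has logarithmic poles.

For $s\in[0,1]$ let $\lambda_s=d^c\psi+s\beta$. The forms
$\omega_s=d\lambda_s=(1-s)\theta+s\omega$ are smooth and tame $J$ on $U$.
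Define Liouville fields $V_s$ on $U-E$ by $\iota_{V_s}\omega_s=\lambda_s$.
Evaluating this equation on $JV_s$ gives
\[
d\psi(V_s)=\omega_s(V_s,JV_s)-s\beta(JV_s)\ge c_1|V_s|^2-c_2|V_s|
\]
with constants $c_1,c_2>0$. As we approach $E$, the norm of $\lambda_s$, and
hence that of $V_s$, tends to infinity uniformly in $s$. So for $t\ll0$ every
$V_s$ points out of $\{\psi\le t\}$. The case $s=1$ is $\omega$--convexity, and
by Gray's theorem the induced contact structure is isotopic to the one defined
by $d^c\psi$.

Next, blow up points of the exceptional curve until the ideal generated by the
components of $\pi$ is locally principal. This does not change $N-E$, and now
both $\psi$ and $\log\rho$ have logarithmic poles. Hence the functions
$\psi_s=(1-s)\psi+s\log\rho$ have no critical points in a punctured
neighborhood of $E$ independent of $s$. There $dd^c\psi_s$ is positive on the
complex tangent lines of the level sets of $\psi_s$. For $s<1$ this holds
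because $\log\rho$ is plurisubharmonic, and for $s=1$ it holds by (B). So for
$t\ll0$ the hypersurfaces $\{\psi_s=t\}$, with the forms $d^c\psi_s$, are a
smooth family of closed contact manifolds ending at $(L_r,\xi_r)$, where
$r=e^t$. Continue the family through the level sets of $\rho$ to $L$, and apply
Gray's theorem.
\end{proof}

In particular, up to collars, the gluing map of Theorem~\ref{t:main} is a
contactomorphism from the link to the boundary of an $\omega$--convex
neighborhood of $C$, as it is in \cite{GS}.

\end{document}
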